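\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}
\newtheorem{nota}{Notation}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\widetilde{h}}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the existence of periodic solutions
for indefinite singular equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godoy and Zamora proved, by Leray--Schauder continuation, that the equation
\[
u''=\frac{-\beta+\hh(t)}{u^{\lambda}}
\]
has a positive $T$-periodic solution for all small $\beta>0$, whenever
$\lambda>0$ and $\hh$ is a non-trivial integrable $T$-periodic function of mean
value zero. We prove this theorem in half a page, using the implicit function
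theorem and one integration by parts. A separate argument gives an explicit range
of $\beta$ for every such weight. It contains the ranges which those authors
obtained for piecewise-constant weights.
\end{abstract}

\bigskip
{\small\noindent{\em MSC 2020 Classification}: 34C25, 34B16, 34B18}

\section{Introduction and main results}

This note concerns the periodic problem for the indefinite singular equation
\begin{equation}\label{1}
u''=\frac{h(t)}{u^{\lambda}},
\end{equation}
where $\lambda>0$ and $h$ belongs to $L(\RR/T\ZZ)$, the space of locally
integrable $T$-periodic functions. A \emph{$T$-periodic solution} is a positive
$T$-periodic $C^1$ function which has an absolutely continuous derivative and
satisfies the equation almost everywhere. If $h$ is non-trivial, such a solution
can exist only when $h$ changes sign and its mean value $\overline h$ is negative.

Bravo and Torres \cite{BT} solved the problem for $\lambda=3$ and weights with two
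values. For $\lambda\geq1$, wider classes of weights were treated by Ure\~na
\cite{U1} and by Hakl and Zamora \cite{HZ}, under restrictions on the zeroes of
$h$. The two necessary conditions are not sufficient in general, as Ure\~na showed
in \cite{U2}.

Godoy and Zamora \cite{GZ} found a result which needs no restriction on $\lambda$
or on the zeroes of the weight. Let $\widetilde L(\RR/T\ZZ)$ consist of the
functions in $L(\RR/T\ZZ)$ with mean value zero, and write \eqref{1} as
\begin{equation}\label{2}
u''=\frac{-\beta+\hh(t)}{u^{\lambda}},\qquad
\beta=-\overline h,\quad \hh\in\widetilde L(\RR/T\ZZ).
\end{equation}

\begin{The}[{\cite[Theorem 1]{GZ}}]\label{teo1}
Let $\lambda>0$ and let $\hh\in\widetilde L(\RR/T\ZZ)$ be non-trivial. Then there
is $\beta_*>0$ such that \eqref{2} has a $T$-periodic solution whenever
$0<\beta\leq\beta_*$.
\end{The}

The proof in \cite{GZ} is the only one we have seen in this generality. It passes
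to the unknown $u^{(1+\lambda)/2}$ and sets up a fixed point problem with two
auxiliary scalar unknowns. It then computes a Leray--Schauder degree at $\beta=0$
by reduction to $\RR^4$, and applies a continuation theorem.

Our purpose is to give a simpler proof. We prescribe the size of the solution and
regard $\beta$ as an unknown. At infinite size the problem becomes the linear
equation $w''+\beta=\hh$, which is uniquely solvable, and the implicit function
theorem yields a curve of solutions starting at $\beta=0$. The necessary condition
$\overline h<0$ then forces this curve into the region $\beta>0$. Neither degree
theory nor any estimate of the solutions is needed.

The ingredients are classical. The parametrization is the one used in bifurcation
from a simple eigenvalue \cite{CR}. For singular periodic problems with additive
forcing, Korman \cite{K} likewise treats the mean of the forcing as a function of
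the mean of the solution. The integration by parts is the usual proof of the
necessary condition \cite{BPT,BZ}. Boscaggin and Garrione \cite{BG} combine it
with shooting to solve Neumann problems whose weight has small mean and one change
of sign.

In \cite{GZ} the continuation theorem also gives a global continuum of solutions,
which is used to estimate $\beta_*$ when $h$ is piecewise-constant and
$\lambda<1$. Our curve is only local, but these estimates too can be obtained, and
improved, without the continuum. Let $H$ be the $T$-periodic function of mean value
zero with $H''=\hh$, and write $\osc H=\max H-\min H$.

\begin{The}\label{teo2}
Let $\lambda>0$ and $\hh\in\widetilde L(\RR/T\ZZ)$. Equation \eqref{2} has a
$T$-periodic solution if
\begin{equation}\label{3}
0<\beta<\frac{16\lambda}{1+3\lambda}\cdot\frac{\osc H}{T^2}.
\end{equation}
\end{The}

\begin{Exa}\label{exa}
Let $h=h_1>0$ on $[0,T/2)$ and $h=-h_2<0$ on $[T/2,T)$. Then \eqref{3} becomes
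(see Corollary \ref{cor1})
\[
0<\frac{h_2-h_1}{h_2+h_1}<\frac{\lambda}{1+3\lambda}.
\]
The corresponding bound in \cite[Corollary 1]{GZ} is
$\lambda(1-\lambda)/(4(1+\lambda)^2)$. For $\lambda=1/2$ the two bounds are $1/5$
and $1/36$.
\end{Exa}

For weights with two steps, the exact range of solvability is now known from the
time-map analysis of Boscaggin, Feltrin and Zanolin \cite{BFZ} and Cagnetta
\cite{C}. The interest of \eqref{3} is that it applies to every integrable weight.
Other sufficient conditions in the weak case $\lambda<1$ appear in \cite{GZ2}; we
have not compared them with \eqref{3}.

Section \ref{sec2} contains the whole proof of Theorem \ref{teo1}. The remaining
two sections are a complement and are independent of it: Theorem \ref{teo2} is
proved in Section \ref{sec3} and applied to piecewise-constant weights in Section
\ref{sec4}. We close the introduction by fixing the function spaces.

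\begin{nota}
We abbreviate $L=L(\RR/T\ZZ)$ and $\widetilde L=\widetilde L(\RR/T\ZZ)$, with the
$L^1$ norm over a period. The space $C$ of continuous $T$-periodic functions
carries the maximum norm. For $f\in C$ we put $m_f=\min f$, $M_f=\max f$ and
$\osc f=M_f-m_f$.

Let $W$ be the space of $T$-periodic $C^1$ functions $w$ with $w'$ absolutely
continuous and $\overline w=0$, normed by $\|w''\|_1$. Integrating twice, and
subtracting the mean value each time, shows that $w\mapsto w''$ is an isometry of
$W$ onto $\widetilde L$. Since $w$ and $w'$ both vanish somewhere,
$\|w\|_\infty\leq T\|w'\|_\infty\leq T\|w''\|_1$. As above, $H\in W$ is defined by
$H''=\hh$.
\end{nota}

\section{From a singular equation to a perturbed linear equation: proof of
Theorem \ref{teo1}}\label{sec2}

We use the implicit function theorem in the following form (see
\cite[\S15]{D}). Let $Y,Z$ be Banach spaces, let $U\subseteq\RR\times Y$ be an open
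set containing $(0,y_0)$, and let $F:U\to Z$ be of class $C^1$. If $D_yF(0,y_0)$ is
an isomorphism, then there are $\eps_0>0$ and a continuous curve
$\eps\mapsto(\eps,y_\eps)\in U$, defined on $[0,\eps_0]$ and starting at $(0,y_0)$,
along which $F$ is constant.

\begin{proof}[Proof of Theorem \ref{teo1}]
On the open subset of $\RR\times W\times\RR$ where $\|\eps w\|_\infty<1$, define
\[
F(\eps,w,\beta):=(1+\eps w)^{\lambda}\,w''+\beta\ \in L .
\]
This map is $C^1$, because $z\mapsto(1+z)^\lambda$ is $C^1$ from the open unit ball
of $C$ into $C$, and multiplication $C\times L\to L$ is bounded and bilinear. For
$\eps=0$ it reduces to $(w,\beta)\mapsto w''+\beta$. This is a linear isomorphism
of $W\times\RR$ onto $L=\widetilde L\oplus\RR$, and it sends $(H,0)$ to $\hh$.
Hence there is a continuous curve $(w_\eps,\beta_\eps)$, $0\leq\eps\leq\eps_0$,
such that
\[
\beta_0=0,\qquad \|\eps w_\eps\|_\infty<1,\qquad
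(1+\eps w_\eps)^{\lambda}\,w_\eps''=-\beta_\eps+\hh .
\]

For $0<\eps\leq\eps_0$ put $u:=\eps^{-1/(1+\lambda)}(1+\eps w_\eps)>0$. Then
\[
u^\lambda u''=(1+\eps w_\eps)^{\lambda}\,w_\eps''=-\beta_\eps+\hh,
\]
so $u$ is a $T$-periodic solution of \eqref{2} with $\beta=\beta_\eps$. It is not
constant, since $\hh$ is not constant. Integrating over a period, we get
\begin{equation}\label{4}
T\beta_\eps=-\int_0^T u^\lambda u''\,dt
=\lambda\int_0^T u^{\lambda-1}u'^2\,dt>0 .
\end{equation}
Thus $\beta_*:=\beta_{\eps_0}$ is positive, while $\beta_0=0$. By the intermediate
value theorem, every $\beta\in(0,\beta_*]$ equals $\beta_\eps$ for some
$\eps\in(0,\eps_0]$.
\end{proof}

\begin{Rem}
The proof also gives the size of these solutions. In terms of $w_\eps$, identity
\eqref{4} reads
$T\beta_\eps=\lambda\eps\int_0^T(1+\eps w_\eps)^{\lambda-1}w_\eps'^2\,dt$.
So $\beta_\eps/\eps\to\lambda\alpha$ as $\eps\to0^+$, where
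$\alpha=T^{-1}\int_0^TH'^2\,dt$, and $\beta_\eps u^{1+\lambda}\to\lambda\alpha$
uniformly. This is the point from which the continuum of \cite{GZ} starts.
\end{Rem}

\section{An explicit estimate of $\beta_*$}\label{sec3}

Put $\mu:=\lambda/(1+\lambda)$ and $v:=u^{1+\lambda}/(1+\lambda)$. This is the
change of variables of Boscaggin and Zanolin \cite{BZ}; up to constants, $v$ is the
square of the unknown used in \cite{GZ}. Since $v''=u^\lambda u''+\mu v'^2/v$, it
suffices to find a positive $T$-periodic solution of
\begin{equation}\label{5}
v''=-\beta+\hh(t)+\mu\,\frac{v'^2}{v}.
\end{equation}
We shall apply Schauder's theorem: a continuous map of a non-empty compact convex
subset of a Banach space into itself has a fixed point (see \cite[\S8]{D}). Two
elementary inequalities are needed. A variant of the second is used in
\cite[Section 4]{GZ}.

\begin{Lem}\label{lem}
\begin{description}
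\item[(i)] If $z\in W$ and $z''\geq-\beta$, where $\beta>0$, then
$\osc z\leq\beta T^2/8$.
\item[(ii)] If $v$ is positive, $T$-periodic and absolutely continuous, then
\[
T\int_0^T\frac{v'^2}{v}\,dt\geq16\left(\sqrt{M_v}-\sqrt{m_v}\right)^2 .
\]
\end{description}
\end{Lem}

\begin{proof}
(i) If $z(t_0)=M_z$, then $z'(t_0)=0$, so $z(t)\geq M_z-\beta(t-t_0)^2/2$. The
points with $|t-t_0|\leq T/2$ cover a period.

(ii) Over a period, $2\sqrt v$ travels from its minimum to its maximum and back.
Hence $\int_0^T|v'|/\sqrt v\,dt\geq4(\sqrt{M_v}-\sqrt{m_v})$, and the
Cauchy--Schwarz inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Let $E$ be the space of absolutely continuous $T$-periodic functions $w$ with
$\overline w=0$ and $w'\in L^2(0,T)$, normed by $\|w'\|_2$. The inclusion
$E\subset C$ is continuous. The inclusion $W\subset E$ is compact, because
$W^{1,1}(0,T)$ embeds compactly in $L^2(0,T)$.

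The set
\[
S:=\{w\in W:\ w''\geq-\beta+\hh\}
\]
is convex and contains $H$. It is bounded in $W$, since for $w\in S$ the
non-negative function $w''+\beta-\hh$ has integral $\beta T$. So its closure $K$ in
$E$ is compact and convex. Lemma \ref{lem}(i), applied to $z=w-H$, gives
\begin{equation}\label{6}
\osc w\geq\osc H-\frac{\beta T^2}{8}>\frac{\beta T^2}{16\mu}
\end{equation}
for $w\in S$, and by continuity for $w\in K$. The strict inequality here is the
upper bound in \eqref{3}.

For $w\in K$ and $c>0$ let
\[
\varphi(w,c):=\frac{\mu}{T}\int_0^T\frac{w'^2}{c+w-m_w}\,dt .
\]
This function is continuous in $(w,c)$. It is strictly decreasing in $c$, since $w$
is not constant by \eqref{6}, and it tends to $0$ as $c\to+\infty$. By Lemma
\ref{lem}(ii) and \eqref{6},
\[
\liminf_{c\to0^+}\varphi(w,c)\geq\frac{16\mu}{T^2}\osc w>\beta .
\]
Therefore $\varphi(w,c)=\beta$ has exactly one root $c(w)>0$. The root depends
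continuously on $w$: if $0<a<c(w)<b$, then $\varphi(w,a)>\beta>\varphi(w,b)$, and
these inequalities persist near $w$.

Put $v_w:=c(w)+w-m_w>0$. By the choice of $c(w)$, the function
$-\beta+\hh+\mu w'^2/v_w$ belongs to $\widetilde L$, and it depends continuously on
$w\in K$. So the formula
\[
(Pw)''=-\beta+\hh+\mu\,\frac{w'^2}{v_w}
\]
defines a continuous map $P:K\to W$. The last term is non-negative, hence
$P(K)\subseteq S\subseteq K$. Schauder's theorem gives $w\in K$ with $w=Pw\in W$.
Since $v_w-w$ is constant, $v_w$ is a positive $T$-periodic solution of \eqref{5}.
\end{proof}

\section{Application to piecewise-constant forcing terms}\label{sec4}

For a given weight it only remains to compute $\osc H$, or to bound it from below.

\begin{Cor}\label{cor1}
Let $h=h_1>0$ on $[0,\eta)$ and $h=-h_2<0$ on $[\eta,T)$, where $0<\eta<T$. Then
\eqref{1} has a $T$-periodic solution if
\begin{equation}\label{7}
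0<\frac{h_2(T-\eta)-h_1\eta}{h_1+h_2}
<\frac{2\lambda}{1+3\lambda}\cdot\frac{\eta(T-\eta)}{T}.
\end{equation}
\end{Cor}

\begin{proof}
Here $T\beta=h_2(T-\eta)-h_1\eta$. The function $\hh$ equals
$(h_1+h_2)(T-\eta)/T$ on $[0,\eta)$ and $-(h_1+h_2)\eta/T$ on $[\eta,T)$. Thus $H'$
is positive on $(\eta/2,(\eta+T)/2)$ and non-positive on the rest of the period. On
that interval its graph is a triangle of base $T/2$ and height
$(h_1+h_2)\eta(T-\eta)/(2T)$. Hence $\osc H=(h_1+h_2)\eta(T-\eta)/8$, and \eqref{3}
is \eqref{7}.
\end{proof}

\begin{Cor}\label{cor2}
Let $h=h_i\in\RR$ on $[(i-1)T/n,\,iT/n)$ for $i=1,\ldots,n$. Then \eqref{1} has a
$T$-periodic solution if
\begin{equation}\label{8}
0<-\overline h<\frac{2\lambda}{(1+3\lambda)n^2}\,
\max_{1\leq i\leq n}|h_i-\overline h| .
\end{equation}
\end{Cor}

\begin{proof}
If $a,b$ are the endpoints of the $i$-th interval, then
\[
|h_i-\overline h|\left(\frac{T}{2n}\right)^2
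=\left|H(a)-2H\left(\frac{a+b}{2}\right)+H(b)\right|\leq2\osc H .
\]
So \eqref{8} implies \eqref{3}.
\end{proof}

\begin{Rem}
These statements contain the three corollaries of \cite{GZ}, where
$\lambda\in(0,1)$. In place of the right-hand sides of \eqref{7} and \eqref{8},
that paper has
\[
\frac{\lambda(1-\lambda)\eta(T-\eta)}{2T(1+\lambda)^2-\lambda(1-\lambda)(T-2\eta)}
\qquad\text{and}\qquad
\frac{\lambda(1-\lambda)\min\{h_i-\overline h:\ h_i>\overline h\}}
{2n^2(1+\lambda)^2+\lambda(1-\lambda)} .
\]
Both are strictly smaller, because
$2(1+\lambda)^2-\lambda(1-\lambda)>1+3\lambda$. The case $\eta=T/2$ is Example
\ref{exa}.
\end{Rem}

\end{document}
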